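# Tunnelling from black holes and into white holes in a finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamilton–Jacobi method assigns the factor $e^{-E/T_H}$ to emission from a black hole and to absorption into a white hole, using waves of infinite duration. Here tunnelling is defined as a transition between states strictly localized on opposite sides of the horizon, and the sharp exponent is found for pulses of finite duration $\tau$. At large energy the least possible probability is $e^{-E/T+o(E)}$, where $T$ is the arithmetic–geometric mean of $T_H$ and $T_H\coth(\pi T_H\tau/2)$. The lower bound holds for arbitrary many-particle pulses, any number of partial waves and interacting chiral matter. A single scalar particle attains it. The Hawking value is recovered only as $\tau\to\infty$.

**1.** Hawking radiation [1] is often described as tunnelling through the horizon [2]. The action of a particle of Killing energy $E$ has a logarithmic singularity there, and continuation around it gives, with $\hbar=1$, the factor
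$$e^{-\beta E},\qquad \beta=\frac1{T_H}=\frac{2\pi}{\kappa},\tag{1}$$
where $\kappa$ is the surface gravity. Chatterjee, Ghosh and Mitra [3] did this calculation in non-singular coordinates for the Schwarzschild and Kerr geometries. They found that the same factor governs absorption into white holes.

The method was later extended to dynamical horizons [4], although its meaning in field theory has been questioned [5]. Its rigorous counterpart is due to Moretti and Pinamonti [6], who showed that two-point correlations across a Killing horizon have a thermal scaling limit in every Hadamard state. Extensions are given in [7]. Wilson-Ewing [8] has computed the probability for particular localized packets to cross a trapped region, and finds only a power suppression. For detectors, Fewster, Juárez-Aubry and Louko [9] proved that a fixed switching profile of finite duration destroys the exponential law at large energy, and that stretching a suitable profile by a power of the energy restores it.

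These results do not say what replaces (1) when the duration of a pulse is prescribed and its shape and particle content are arbitrary. We answer that question exactly.

Consider the ingoing waves of a white hole. They are labelled by their values on the null surface $U=0$, as functions of the Kruskal coordinate $V$ and the angles $\vartheta$. Outside the hole $V=e^{\kappa v}>0$, and inside it $V<0$. For a scalar field the regular stationary state $\Omega$ of these waves is Gaussian, with [10]
$$\langle\partial_V\phi\,\partial_{V'}\phi\rangle=-\frac1{4\pi}\frac{\delta(\vartheta,\vartheta')}{(V-V'-i0)^2},\tag{2}$$
where $\langle X\rangle=\langle\Omega,X\Omega\rangle$. Its time reverse describes the outgoing waves of a black hole in the Unruh state, for Schwarzschild as well as Kerr [11].

Let $\mathcal M$ be the von Neumann algebra of the exterior waves, acting on a separable Hilbert space. Let $H$ generate the horizon Killing flow $\alpha_t(X)=e^{itH}Xe^{-itH}$, with $H\Omega=0$. It is known [10] that the interior algebra is the commutant $\mathcal M'$, that $\Omega$ is cyclic and separating, and that the modular operator is $e^{-\beta H}$. Thus $\alpha_t$ preserves both algebras, and there is an antiunitary involution $J$ with $J\Omega=\Omega$, $J\mathcal MJ=\mathcal M'$ and
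$$e^{-\beta H/2}X\Omega=JX^*\Omega\quad(X\in\mathcal M),\qquad e^{\beta H/2}X'\Omega=JX'^*\Omega\quad(X'\in\mathcal M').\tag{3}$$

Following Knight and Licht [12], a state is *strictly localized outside* if no interior measurement distinguishes it from $\Omega$. These are the vectors $W\Omega$ with $W\in\mathcal M$ and $W^*W=1$. We call $W$ a *pulse* and write $\mu$ for the probability distribution of $H$ in $W\Omega$. The pulse has *duration* $\tau$ if
$$[W^*,\alpha_t(W)]=0\qquad\text{for }|t|>\tau .\tag{4}$$
Every pulse built from $\partial_v\phi$ in an interval of $v$ of length $\tau$ satisfies (4).

Two probabilities are attached to a pulse:
$$P_1=\langle WW^*\rangle,\qquad P_2=\sup_{W'}|\langle W'\Omega,W\Omega\rangle|^2,\tag{5}$$
where $W'$ runs over the isometries in $\mathcal M'$.

The first is the probability that the pulse is present spontaneously. It equals $\|W^*\Omega\|^2/\|W\Omega\|^2$, the usual ratio of emission to absorption.

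The second is the *tunnelling probability*: the largest probability of finding the exterior state in a state strictly localized inside. Strict localization matters here, because arbitrary vectors $X'\Omega$ are dense and would give the value 1 after normalization. By the Russo–Dye theorem the supremum is unchanged if $W'$ runs over all contractions in $\mathcal M'$. Hence $P_2$ is Uhlmann's transition probability [13] between the exterior restrictions of $W\Omega$ and $\Omega$.

Standard modular estimates connect these quantities with (1). We have $\langle W'\Omega,W\Omega\rangle=\langle W^*\Omega,W'^*\Omega\rangle$, and we may choose $W'=JW^*J$. So (3) gives
$$\Big(\int e^{-\beta\lambda/2}d\mu(\lambda)\Big)^2\le P_2\le P_1=\int e^{-\beta\lambda}d\mu(\lambda).\tag{6}$$
If the energy were sharp, both probabilities would equal the Hamilton–Jacobi factor. At finite duration they are governed instead by
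$$T_1=T_H\coth\frac{\kappa\tau}{4},\qquad T_2=\operatorname{AGM}(T_H,T_1),\tag{7}$$
where AGM is the arithmetic–geometric mean. Note that $T_H<T_2<T_1$.

Fix $\tau>0$ and $0<p<1$. Call a pulse *admissible at energy $E$* if it has duration $\tau$ and $\mu((-\infty,E])\ge p$. For $j=1,2$ we shall prove the following.

*(i) In any theory satisfying (3), and for each $\epsilon>0$, every pulse admissible at energy $E\ge E_0$ obeys*
$$P_j\ge\tfrac16\,e^{-(1+\epsilon)E/T_j}.\tag{8}$$
*The threshold $E_0$ depends only on $\kappa,\tau,p,\epsilon$.*

*(ii) For the scalar field (2) these exponents are sharp:*
$$\lim_{E\to\infty}\frac1E\ln\inf_{W\ \mathrm{admissible}}P_j=-\frac1{T_j}.\tag{9}$$
*They are attained by pulses which asymptotically contain one particle of energy $E(1+o(1))$.*

**2.** Condition (4) makes a certain commutator an entire function of the energy. A very small $P_j$ forces this function to be small near zero energy, and hence on a long interval, so that the pulse cannot have its energy there. We begin with the extremal problem that fixes the length of this interval.

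*(a) The extremal function.* Put $\gamma=\cosh(\kappa\tau/2)$ and $\sigma=\tanh(\kappa\tau/4)$, so that $\sigma^2=(\gamma-1)/(\gamma+1)$. The function
$$f(\zeta)=\frac\beta\pi\arccos\Big(\gamma-\frac{\gamma-1}{\zeta}\Big)\tag{10}$$
maps the upper half-plane onto the half-strip $0<\operatorname{Re}f<\beta$, $\operatorname{Im}f<0$. On the real axis:

- $\operatorname{Re}f=0$ for $\zeta<0$ and for $\zeta\ge1$;
- $\operatorname{Re}f=\beta$ for $0<\zeta\le\sigma^2$;
- $f$ is real and decreases from $\beta$ to $0$ on $[\sigma^2,1]$.

It has a logarithmic singularity at $0$ and is analytic at infinity, where it equals $-i\tau$.

Set $F_1(z)=f(z)$. Set $F_2(z)=f(z^2)$ in the first quadrant, and continue it to the upper half-plane by the Schwarz reflection $F_2(-\bar z)=-\overline{F_2(z)}$. With $z=x+iy$, define
$$u_j(z)=\operatorname{Re}\int_1^zF_j(\zeta)\,d\zeta\quad(y\ge0),\qquad u_j(\bar z)=u_j(z).\tag{11}$$

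These functions are uniformly continuous. They are subharmonic, since their Laplacian is $-2\operatorname{Im}F_j(x)\,\delta(y)\ge0$. In particular they are harmonic off the real axis and across the gaps
$$I_1=(\sigma^2,1),\qquad I_2=(-1,-\sigma)\cup(\sigma,1).$$
The expansion of $F_j$ at infinity has imaginary coefficients, so $u_j=\tau|y|+O(1)$.

Write $b_j=-u_j(0)$, $\ell_1(x)=\max(x,0)$ and $\ell_2(x)=|x|$. The boundary values listed above show that $u_j$ increases strictly on $[0,1]$, and that
$$u_j(x)\le Q_j(x)\equiv\min\{0,\,-b_j+\beta\ell_j(x)\},\tag{12}$$
with equality outside $I_j$.

The number $b_j$ is the area under $\operatorname{Re}F_j$ on $[0,1]$. The value $2\beta\varphi/\pi$ is taken where $x^j=(\gamma-1)/(\gamma-\cos2\varphi)$. Integrating over horizontal slices gives
$$b_j=\frac{2\beta}\pi\int_0^{\pi/2}\frac{d\varphi}{(\cos^2\varphi+\sigma^{-2}\sin^2\varphi)^{1/j}}=\frac1{T_j}.\tag{13}$$
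For $j=1$ the integral is elementary. For $j=2$ it is Gauss's formula for the arithmetic–geometric mean.

Finally, if $w$ is subharmonic in the plane, or identically $-\infty$, then
$$w\le\tau|y|+O(1)\ \text{ and }\ w|_{\mathbb R}\le Q_j\quad\Longrightarrow\quad w\le u_j .\tag{14}$$
Indeed, $w-u_j$ is subharmonic and bounded above on the plane cut along $\mathbb R\setminus I_j$, and its upper limit at every point of the cuts is at most zero. The extended maximum principle [14] permits the one exceptional boundary point at infinity, and gives (14).

*(b) The commutator.* Let $k(t)=(2\pi\beta^2)^{-1/2}e^{-t^2/2\beta^2}$, and filter the pulse around the energy $x$:
$$X_x=\int k(t)e^{-ixt}\alpha_t(W)\,dt,\qquad \|X_x\|\le1,\qquad X_x\Omega=e^{-\beta^2(H-x)^2/2}W\Omega .\tag{15}$$
By (4), the operator function
$$C(z)=\iint k(s)k(t)e^{iz(s-t)}[\alpha_s(W^*),\alpha_t(W)]\,ds\,dt\tag{16}$$
is entire, with $\|C(z)\|\le2e^{\tau|y|}$. On the real axis $C(x)=X_x^*X_x-X_xX_x^*$, so $\|C(x)\|\le1$. By (3), $\langle C(x)\rangle=n_+(x)-n_-(x)$, where
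$$n_+=\|X_x\Omega\|^2=\int e^{-\beta^2(\lambda-x)^2}d\mu,\qquad n_-=\|X_x^*\Omega\|^2=\int e^{-\beta^2(\lambda-x)^2}e^{-\beta\lambda}d\mu .\tag{17}$$

The central estimate is that, for every $L>0$,
$$6P_j\le e^{-b_jL}\quad\Longrightarrow\quad|\langle C(x)\rangle|\le3\exp\Big[\frac L5\,u_j(x/L)\Big]\quad\text{for all real }x.\tag{18}$$

For $j=1$ the proof is short. From (6), (17) and $-s^2\le\frac14-s$ we get $n_+\le e^{1/4+\beta x}P_1$ and $n_-\le P_1$. Hence
$$|\langle C(x)\rangle|\le\min\{1,\,2P_1e^{\beta\ell_1(x)}\}.$$
Apply (14) to $w(z)=L^{-1}\ln|\langle C(Lz)\rangle|$. Since $u_1\le0$ on the real axis, (18) follows.

For $j=2$ the expectation value is controlled only by $\sqrt{P_2}$, and the same argument loses a factor of two in the duration. The sharp result needs a different measure of the size of $C$.

*(c) A subharmonic measure of size.* For $X\in\mathcal M$ define
$$\nu(X)=\sup\{|\langle YX\rangle|:\ Y\in\mathcal M,\ \|Y\|\le1\}.$$
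This is a norm, because $\Omega$ is separating. It satisfies $\nu(1)=1$, and $\|X\Omega\|^2\le\nu(X)$ for contractions $X$. If $B^*B\le\sum_iX_i^*X_i$ in $\mathcal M$, then $B=\sum_iZ_iX_i$ with contractions $Z_i\in\mathcal M$, by Douglas's factorization lemma. Therefore
$$B^*B\le\sum_iX_i^*X_i\quad\Longrightarrow\quad\nu(B)\le\sum_i\nu(X_i).\tag{19}$$

Say that a pair $A,B\in\mathcal M$ *dominates* $C\in\mathcal M$ if $|\langle\xi,C\eta\rangle|\le\|A\xi\|\,\|B\eta\|$ for all vectors $\xi,\eta$. Put
$$N(C)=\inf\{\nu(A)\nu(B):\ (A,B)\text{ dominates }C\}\le\|C\| .\tag{20}$$
By rescaling we may always take $\nu(A)=\nu(B)$. We need three properties of $N$.

First, $N$ is continuous in the operator norm. If $(A,B)$ dominates $C$ and $\|C'-C\|\le\delta^2$, the Schwarz inequality shows that
$$\big((A^*A+\delta^2)^{1/2},\ (B^*B+\delta^2)^{1/2}\big)\tag{21}$$
dominates $C'$. By (19), $\sqrt{N(C')}\le\sqrt{N(C)}+\delta$.

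Second,
$$\|C\|\le1\quad\Longrightarrow\quad|\langle C\rangle|\le3N(C)^{1/5}.\tag{22}$$
To see this, take a dominating pair with $\nu(A)=\nu(B)=r$. Let $q_A,q_B$ be the spectral projections of $|A|,|B|$ on $(s,\infty)$. By (19), $\|q_A\Omega\|^2\le\nu(q_A)\le r/s$, and likewise for $q_B$. Now
$$\langle C\rangle=\langle q_AC\rangle+\langle(1-q_A)Cq_B\rangle+\langle(1-q_A)C(1-q_B)\rangle ,$$
so $|\langle C\rangle|\le2\sqrt{r/s}+s^2$. The choice $s=r^{1/5}$ gives (22).

Third, $\ln N(C(z))$ is subharmonic for every entire $\mathcal M$-valued function $C(z)$. The argument is adapted from the theory of noncommutative $L^p$ spaces with $p<1$ [15]. It uses Devinatz's theorem [16], which states the following. A bounded measurable positive operator function on a circle, bounded below by a positive constant, equals $\Phi^*\Phi$ almost everywhere, where $\Phi$ and $\Phi^{-1}$ are bounded and holomorphic in the disc. The factor $\Phi$ is unique if it is required to be positive at the centre.

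If the given function takes values in $\mathcal M$, so does $\Phi$. This follows from uniqueness, on conjugating with the unitaries of $\mathcal M'$.

Fix a disc with centre $z_0$, and fix $\delta>0$. Divide its boundary into finitely many arcs, on each of which $C$ varies by at most $\delta^2$ in norm. At one point of each arc choose a dominating pair with $\nu\le\sqrt N+\delta$, and modify it as in (21). This gives step functions $A(z),B(z)\ge\delta$ which dominate $C(z)$ on the circle and satisfy
$$\nu(A(z)),\ \nu(B(z))\le\sqrt{N(C(z))}+3\delta .$$

Factorize $B^2=\Phi^*\Phi$ and put $\Psi=C\Phi^{-1}$. On the circle $|\langle\xi,\Psi\eta\rangle|\le\|A\xi\|\|\eta\|$, that is, $\Psi\Psi^*\le A^2$. By (19), $\nu(\Phi)\le\nu(B)$ and $\nu(\Psi^*)\le\nu(A)$ there.

At the centre, the pair $(\Psi(z_0)^*,\Phi(z_0))$ dominates $C(z_0)$. Apply Jensen's inequality to the bounded holomorphic functions $\langle Y\Phi(z)\rangle$ and $\langle\Psi(z)Y\rangle$, and take the supremum over contractions $Y$ in each. This gives
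$$\ln N(C(z_0))\le\ln\nu(\Psi(z_0)^*)+\ln\nu(\Phi(z_0))\le2\oint\frac{d\theta}{2\pi}\ln\Big(\sqrt{N(C(z))}+3\delta\Big).$$
Letting $\delta\to0$ yields the mean value inequality. Together with continuity, it proves the third property.

*(d) Proof of (i).* Let $Y\in\mathcal M$ be a contraction and $Y'=JYJ$. By (3), $Y^*\Omega=e^{\beta H/2}Y'\Omega$. Completing the square in (15), we find
$$\langle YX_x\rangle=\langle Y'\Omega,e^{\beta H/2}X_x\Omega\rangle=e^{1/8+\beta x/2}\,\langle Y'\Omega,X_{x+1/(2\beta)}\Omega\rangle .$$
The last scalar product is an average, with phases, of $\langle\alpha_{-t}(Y')\Omega,W\Omega\rangle$. Its modulus is therefore at most $\sqrt{P_2}$.

The same argument applies to $W^*$ with $x$ replaced by $-x$, because $\langle Y'\Omega,W^*\Omega\rangle=\langle W\Omega,Y'^*\Omega\rangle$. Thus
$$\nu(X_x)\le e^{1/8+\beta x/2}\sqrt{P_2},\qquad\nu(X_x^*)\le e^{1/8-\beta x/2}\sqrt{P_2}.\tag{23}$$

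The pair $A=B=(X_x^*X_x+X_xX_x^*)^{1/2}$ dominates $C(x)$. Using (19), (20), (23) and $4e^{1/4}<6$, we obtain
$$N(C(x))\le\min\{1,\,6P_2e^{\beta|x|}\}.\tag{24}$$
If $6P_2\le e^{-b_2L}$, the function $w(z)=L^{-1}\ln N(C(Lz))$ now satisfies all the hypotheses of (14). Hence $N(C(x))\le e^{Lu_2(x/L)}$, and (22) proves (18) for $j=2$.

Suppose now that an admissible pulse violates (8), for either value of $j$. Then (18) applies with $L=(1+\epsilon)E$. Since $u_j$ increases strictly to zero on $[0,1]$,
$$|\langle C(x)\rangle|\le3e^{-dL}\quad(0\le x\le E),\qquad d=-\tfrac15u_j\Big(\frac1{1+\epsilon}\Big)>0 .$$
By (23) and $P_2\le P_j$, we also have $n_-(x)\le e^{-b_jL/2}$ for $x\ge0$, and $n_+(x)\le e^{\beta x/2-b_jL/2}$ for $x\le0$.

For $\lambda\le E$, at least half of the Gaussian in (17) lies in $x\le E$. Consequently
$$\frac{\sqrt\pi}{2\beta}\,p\le\int_{-\infty}^En_+(x)\,dx\le3Ee^{-dL}+\Big(E+\frac2\beta\Big)e^{-b_jL/2}.\tag{25}$$
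The right side tends to zero as $E\to\infty$ and does not depend on the pulse or the theory. This contradiction proves (i).

*(e) One-particle pulses.* For (ii) it suffices to use one real normalized angular mode of the scalar field. Substituting $V=e^{\kappa v}$ in (2) gives the representation
$$\partial_v\phi=\int_{\mathbb R}\sqrt{\rho(\lambda)}\,\big(e^{i\lambda v}c^*_\lambda+e^{-i\lambda v}c_\lambda\big)d\lambda,\qquad\rho(\lambda)=\frac{\lambda}{4\pi(1-e^{-\beta\lambda})}.\tag{26}$$
Here $c_\lambda\Omega=0$, and the operator $c^*_\lambda$ raises $H$ by $\lambda$.

Let $h$ be a complex function supported in $(-\tau/2,\tau/2)$, and write $\hat h(\lambda)=\int h(v)e^{i\lambda v}dv$. Put $a^*=\int h\,\partial_v\phi\,dv$, and normalize $h$ so that
$$[a,a^*]=\int[\rho(\lambda)-\rho(-\lambda)]\,|\hat h(\lambda)|^2d\lambda=1.\tag{27}$$
The Susskind–Glogower shift [17], $W=a^*(aa^*)^{-1/2}$, sends the state $|n\rangle$ of this oscillator to $|n+1\rangle$. It is a pulse of duration $\tau$. From $WW^*\le a^*a$ and $(\sqrt{n+1}-1)^2\le n$ we get
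$$\max\big\{P_1,\ \|W\Omega-a^*\Omega\|^2\big\}\le\langle a^*a\rangle=\int\rho(-\lambda)|\hat h(\lambda)|^2d\lambda .\tag{28}$$

To bound $P_2$, split $\psi=W\Omega$ into its parts with $H<0$ and $H\ge0$. Use $\|W'\Omega\|\le1$ on the first part and $\|e^{\beta H/2}W'\Omega\|\le1$, which follows from (3), on the second. This gives
$$P_2\le2\langle\psi,\Theta(H)\psi\rangle,\qquad\Theta(\lambda)=\min\{1,e^{-\beta\lambda}\}.$$
For $n\ge1$ one has $\Theta(\lambda_1+\dots+\lambda_n)\le\sum_i\Theta(\lambda_i)$. Moreover $\psi$ has no vacuum component, since $W$ is odd in the field. Hence
$$P_2\le2\int\Theta(\lambda)\|c_\lambda\psi\|^2d\lambda .$$

After smearing in $\lambda$, the linear field
$$c_\lambda-\sqrt{\rho(\lambda)}\,\big(\hat h(\lambda)\,a-\overline{\hat h(-\lambda)}\,a^*\big)$$
commutes with the oscillator $a,a^*$, and so with $W$. It follows that
$$c_\lambda\psi=\sqrt{\rho(\lambda)}\,\big(\hat h(\lambda)[a,W]-\overline{\hat h(-\lambda)}\,[a^*,W]\big)\Omega .$$
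Both commutators have norm at most one, their nonzero matrix elements being $\sqrt{n+1}-\sqrt n$ and $\sqrt{n+2}-\sqrt{n+1}$. Since $\Theta(\lambda)\rho(\lambda)=\rho(-|\lambda|)$, we conclude that
$$P_2\le8\int\rho(-|\lambda|)|\hat h(\lambda)|^2d\lambda .$$
This bound and (28) can be written together as
$$P_j\le K\int(1+|\lambda|)\,e^{-\beta\ell_j(\lambda)}|\hat h(\lambda)|^2d\lambda ,\tag{29}$$
with $K$ depending only on $\beta$.

*(f) Proof of (ii).* It remains to choose $h$. We use the one-point case of Hörmander's extension theorem [18]. Let $\chi$ be subharmonic in the plane and vary by less than $D$ over unit distances, with $\chi(z_0)=0$. Then there is an entire function $g$ with $g(z_0)=1$ and
$$\int|g|^2e^{-\chi}(1+|z-z_0|^2)^{-3}d^2z\le6\pi e^D .$$

Fix $\tau'<\tau$, and let $u_j$ and $b_j$ now refer to the duration $\tau'$. Take $\chi(z)=Lu_j(z/L)$ and $z_0=L$. Uniform continuity of $u_j$ gives $D=o(L)$. The mean value inequality on unit discs then yields, uniformly in $z$,
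$$|g(z)|^2\le e^{o(L)}(1+|z-L|)^6e^{Lu_j(z/L)}.\tag{30}$$
Define
$$\hat h_0(z)=g(z)\Big[\frac{\sin(z/L-1)}{z/L-1}\Big]^n,\qquad n=\lfloor(\tau-\tau')L/4\rfloor .\tag{31}$$
This function has exponential type less than $\tau/2$, and for large $L$ it decays as a high power on the real axis. By the Paley–Wiener theorem, $h_0$ is supported in $(-\tau/2,\tau/2)$ and is many times differentiable.

Since $u_j\le0$ on the real axis, the second factor in (31) makes the integral of $(1+|\lambda|)|\hat h_0|^2$ over $|\lambda-L|>\epsilon L$ exponentially small in $L$, for each fixed $0<\epsilon<1$. The integral $\int\rho(-\lambda)|\hat h_0|^2d\lambda$ is then exponentially small too, because $\rho(-\lambda)$ is exponentially small on the remaining interval.

On the other hand, $\hat h_0(L)=1$, and $|\hat h_0|\le e^{o(L)}$ on the unit disc about $L$. By Cauchy's estimate, $|\hat h_0|\ge\frac12$ on an interval of length $e^{-o(L)}$ about $L$. The normalization (27) therefore multiplies $h_0$ by at most $e^{o(L)}$.

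By (28), $W\Omega$ approaches the one-particle vector $a^*\Omega$, whose energy distribution is $\rho|\hat h|^2d\lambda$. Hence
$$\mu([(1-\epsilon)L,(1+\epsilon)L])\to1 .$$
With $L=E/(1+\epsilon)$, the pulse is admissible for large $E$.

Finally, (12) gives $Lu_j(\lambda/L)-\beta\ell_j(\lambda)\le-b_jL$ for all real $\lambda$. Inserting (30) and (31) in (29), we find
$$P_j\le\exp\Big[-\frac{E}{(1+\epsilon)\,T_j(\tau')}+o(E)\Big].$$
Let $\epsilon\to0$ and $\tau'\to\tau$ sufficiently slowly as $E\to\infty$. Together with (i), this proves (ii).

**3.** We have obtained the exact exponent for tunnelling by a pulse of finite duration. For a white hole, $P_2$ is the largest probability that a pulse sent in from outside is found in an interior state. For a black hole, the initial and final states are interchanged and the waves are outgoing. The equality of the two factors found in [3] thus survives at finite duration, although their common value changes. No signal crosses the horizon in either case, since $W\Omega$ and $\Omega$ agree on all interior observables. The overlap comes from correlations already present in $\Omega$, as in the analysis of Unruh and Wald [19].

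The change is not a higher-order correction. When $\hbar$ is restored, the limit in (9) is $\hbar\to0$ at fixed $E$, $\kappa$ and $\tau$, which is the limit of the Hamilton–Jacobi method. The imaginary part $\pi E/\kappa$ of the action is replaced by
$$\frac{\pi E}{\kappa\,\operatorname{AGM}\big(1,\coth(\kappa\tau/4)\big)}.\tag{32}$$
For the Schwarzschild geometry $\kappa=1/(2r_h)$. For the non-extreme Kerr geometry $\kappa=(r_+-r_-)/[2r_+(r_++r_-)]$, and $E$ is the energy in the frame co-rotating with the horizon. However a finite pulse is shaped, it tunnels exponentially more often than (1) predicts.

For long pulses,
$$T_1=T_H(1+2e^{-\kappa\tau/2}+\dots),\qquad T_2=T_H(1+e^{-\kappa\tau/2}+\dots).$$
To reproduce the Hawking exponent with a small relative error $\epsilon$, a duration of about $(2/\kappa)\ln(1/\epsilon)$ is therefore necessary and sufficient, however large the energy. This does not conflict with [9], since the profile (31) changes with the energy.

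For short pulses,
$$T_1\simeq\frac2{\pi\tau},\qquad T_2\simeq\frac1{\tau\ln(16/\kappa\tau)}.$$
Spontaneous emission and passage across the horizon, which the Hamilton–Jacobi method does not distinguish, have different optimal exponents at every finite $\tau$.

The value $T_1$ has appeared before. It is the central temperature that Martinetti and Rovelli [20] assigned, through modular flow, to an accelerated observer of lifetime $\tau$. Related modular bounds on local state preparation are given in [21], and the conflict between localization and positive frequency is quantified for free fields in [22]. To our knowledge the temperature $T_2$, the bounds (8) for arbitrary pulses and their sharpness are new.

The lower bounds use only (3) and (4). They hold for any number of species and partial waves, and for interacting chiral conformal theories, where (3) is a theorem [23]. The thermal property (3) is an input, and the background and the source of the pulse are treated classically. The duration refers to the waves at the horizon. For a laboratory at finite radius, backscattering spoils (4), and that problem is not treated here.
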